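\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\w}{\mathbf w}
\newcommand{\z}{\mathbf z}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\haus}{\mathcal H^{N-1}}
\newcommand{\XM}{X_{\mathcal M}(\Omega)}
\newcommand{\into}{\int_\Omega}
\newcommand{\intb}{\int_{\partial\Omega}}
\newcommand{\res}{\,\llcorner\,}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ue}{u_\eps}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The resolvent equation for diffusion in transparent media:\\ a short proof of well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
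\maketitle

\begin{abstract}
Giacomelli, Moll and Petitta proved that the Dirichlet and homogeneous Neumann problems for
$$
u-f=\dive\left(u^m\frac{\nabla u}{|\nabla u|}\right),\qquad m\ne0,
$$
have a unique solution, and that this solution has no jump part. We give a short proof of their theorem, including the $L^1$ comparison principle. One argument covers both signs of $m$, and it does not use normal traces on rectifiable sets. It also applies when $u^m$ is replaced by any positive, continuous, strictly monotone function of $u$.
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^N$, $N\ge1$, with Lipschitz boundary and outer unit normal $\nu$, and a real number $m\ne0$. This paper concerns the problem
\begin{equation}\label{pde}
\left\{
\begin{array}{ll}
\displaystyle u-f=\dive\left(u^m\frac{\nabla u}{|\nabla u|}\right)&\text{in }\Omega,\\[1ex]
u=g&\text{on }\partial\Omega,
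\end{array}\right.
\end{equation}
with data
\begin{equation}\label{data}
0\le f\in L^\infty(\Omega),\qquad 0\le g\in L^\infty(\partial\Omega),\qquad \inf g>0\ \text{ if }m<0.
\end{equation}
It is one implicit time step for $u_t=\dive(u^m\nabla u/|\nabla u|)$. For $m=1$ this evolution is the heat equation in transparent media of \cite{ACMM07}. The excluded value $m=0$ gives the total variation flow \cite{ABCM}, whose solutions may jump.

Giacomelli, Moll and Petitta \cite{GMP} introduced a notion of solution to \eqref{pde}, in which the boundary condition becomes a one-sided constraint. They proved existence, absence of jumps and $L^1$ comparison, first in the singular case $m<0$ \cite[Theorems 4.3 and 4.8]{GMP} and then, by a longer argument, in the degenerate case $m>0$ \cite[Theorems 5.6 and 5.11]{GMP}. They later treated the evolution equation by semigroup theory \cite{GMP2}. Balducci, Oliva, Petitta and Stapenhorst \cite{BOPS} studied the degenerate equation without the zero-order term, using a similar approximation and the trace lemmas of \cite{GMP}. We know of no other proof of the results on \eqref{pde}.

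Our purpose is to prove these results, with the same hypotheses and conclusions, more simply. There are three simplifications.

\smallskip
(I) \emph{One-sided averages.} The flux $\z$ has bounded divergence, so its pairing with a $BV$ gradient can be computed by mollifying $\z$ with any kernel, symmetric or not. A kernel supported on one side of a jump sees only the bound for $|\z|$ on that side. The resulting estimate (Lemma \ref{L-bound}) is used for regularity, for the boundary condition and for comparison. It replaces the theory of normal traces on rectifiable sets \cite{ACrM} and the product rules for traces and pairings used in \cite{GMP}.

\smallskip
(II) \emph{Truncation with the same flux.} For $m>0$, the bound $|\z|\le u^m$ survives when $u$ is replaced by $\max\{u,\delta\}$ and $\z$ is left unchanged. Comparison in the degenerate case therefore follows from an inequality for functions bounded away from zero (Lemma \ref{L-kato}). The products of truncations, the three successive limits and the analysis of the set $\{u=0\}$ in \cite[Section 5]{GMP} are not needed.

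\smallskip
(III) \emph{Penalized boundary datum.} We impose $g$ through an $L^1$ penalty, and we do not smooth $|\nabla u|$. The lower bound for $m<0$ then comes from one test function instead of a barrier, and both parts of the boundary condition follow from a single inequality. We also avoid extending $g$ to a function in $H^1(\Omega)$, which is not possible for every bounded $g$.

\smallskip
Several ideas are borrowed. From \cite{GMP} we keep the vanishing viscosity, the use of lower semicontinuity up to the boundary (see also \cite{ACMM10}), the way strict monotonicity of $s^m$ excludes jumps, and the test function for comparison in the singular case. The $L^1$ penalty is the classical relaxation of the Dirichlet condition for functionals of linear growth, as in \cite{ABCM}. Approximation of pairings by smooth fields and the chain rule for pairings are known \cite{Anz,CD}, and \cite{CCDM} gives exact formulas for the density of a pairing in terms of averages. We prove the elementary versions that we need. The outside results we use are standard facts on $BV$ functions and subdifferentials, Schauder's theorem, and two basic properties of divergence-measure fields stated in Section \ref{S-fields}.

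Section \ref{S-prel} fixes the notation and proves the estimate in (I). The approximate solutions are built in Section \ref{S-approx}. Section \ref{S-main} contains the main results, Theorems \ref{T-main} and \ref{T-comp}, and their proofs. Section \ref{S-neu} extends them to the Neumann problem and to other nonlinearities.

\section{Preliminaries}\label{S-prel}

\subsection{Notation}

Unless a measure is shown, integrals and ``a.e.'' refer to Lebesgue measure in $\Omega$ and to $\haus$ on $\partial\Omega$. Infima are essential infima. We write
$$
s\vee\delta=\max\{s,\delta\},\qquad s_+=s\vee0,\qquad T_a^b(s)=\min\{s,b\}\vee a,
$$
and $\mathcal T=\{T_a^b:0<a<b\le+\infty\}$. We set $\phi(s)=s^{m+1}/(m+1)$, or $\phi(s)=\log s$ if $m=-1$, so that $\phi'(s)=s^m$.

The following facts on $v\in BV(\Omega)\cap L^\infty(\Omega)$ are in \cite[Sections 3.6--3.10]{AFP}. Let $S_v$ be the complement of the set of Lebesgue points, and let $J_v\subset S_v$ be the jump set, with normal $\nu_v$ and one-sided limits $v^\pm$. Outside $S_v$ we identify $v$ with its Lebesgue value and put $v^\pm=v$. Then $\haus(S_v\setminus J_v)=0$ and $|Dv|\ll\haus$. For Lipschitz $F$, the chain rule gives
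\begin{equation}\label{chain}
DF(v)=F'(v)Dv\ \text{ on }\Omega\setminus S_v,\qquad
|DF(v)|=|F(v^+)-F(v^-)|\,\haus\ \text{ on }J_v,
\end{equation}
where $F'(v)$ exists $|Dv|$-a.e.\ in $\Omega\setminus S_v$. We write $v\in DBV(\Omega)$ if $\haus(S_v)=0$. The trace of $v$, also denoted by $v$, satisfies
\begin{equation}\label{trace}
\lim_{r\to0}r^{-N}\int_{\Omega\cap B_r(x)}|v-v(x)|=0\qquad\text{for a.e. }x\in\partial\Omega,
\end{equation}
and $D(v\chi_\Omega)=Dv-v\nu\,\haus\res\partial\Omega$ in $\R^N$.

\subsection{TBV-functions}

A bounded function $u\ge0$ belongs to $TBV^+(\Omega)$ if $u\vee\delta\in BV(\Omega)$ for all $\delta>0$. It belongs to $DTBV^+(\Omega)$ if also $\haus(S_u)=0$. (For bounded $u$, the set $S_u$ is the set called $S_u^*$ in \cite{GMP}.)

If $\delta_n\to0^+$, then $u\vee\delta_n\to u$ uniformly. Hence $S_u\subset\bigcup_nS_{u\vee\delta_n}$, and $u$ has a trace in the sense of \eqref{trace}. For continuous $F$, the trace of $F(u)$ is $F$ of the trace of $u$.

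\subsection{Divergence-measure vector fields}\label{S-fields}

Let $\XM$ consist of the fields $\z\in L^\infty(\Omega;\R^N)$ whose divergence is a finite measure, and $X(\Omega)$ of those whose divergence is in $L^\infty(\Omega)$. For $\z\in\XM$ one has $|\dive\z|\ll\haus$ \cite[Proposition 3.1]{CF}. For $v\in BV(\Omega)\cap L^\infty(\Omega)$, the pairing is the distribution
\begin{equation}\label{pairing}
(\z,Dv):=\dive(v\z)-\tfrac12(v^++v^-)\dive\z .
\end{equation}
It is a finite measure, as the next proof also shows. Each $\z\in X(\Omega)$ has a normal trace $[\z,\nu]\in L^\infty(\partial\Omega)$ such that
\begin{equation}\label{green}
\into\varphi\dd(\z,Dv)+\into v\dive(\varphi\z)=\intb\varphi v\,[\z,\nu]
\end{equation}
for all such $v$ and all $\varphi\in C^1(\R^N)$. This is Green's formula \cite[Theorems 1.2 and 1.9]{Anz}, applied to $\varphi v$.

A \emph{kernel} is a function $0\le\rho\in C_c^\infty(\R^N)$ with integral one. No symmetry is required. For a bounded function or field $h$ on $\Omega$, extended by zero, we put
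$$
h_r(x):=\int_{\R^N}h(x+ry)\rho(y)\dd y.
$$

\begin{lemma}\label{L-moll}
Let $v\in BV(\Omega)\cap L^\infty(\Omega)$ and $\z\in\XM$. Assume that $\z\in X(\Omega)$ or $v\in DBV(\Omega)$. Then, for every kernel and every bounded Borel function $\psi$,
\begin{equation}\label{moll}
\into\psi\dd(\z,Dv)=\lim_{r\to0^+}\into\psi\,\z_r\cdot\mathrm dDv .
\end{equation}
In particular, if $v\in DBV(\Omega)$ and $F$ is Lipschitz, then
\begin{equation}\label{pchain}
(\z,DF(v))=F'(v)(\z,Dv).
\end{equation}
\end{lemma}

\begin{proof}
For $\psi\in C_c^\infty(\Omega)$ and small $r$,
$$
\into\psi\,\z_r\cdot\mathrm dDv=-\into v\,\z_r\cdot\nabla\psi-\into(\psi v)_{-r}\dd(\dive\z).
$$
Here $(\psi v)_{-r}\to\psi v$ boundedly outside $S_v$, and $|\dive\z|(S_v)=0$ under either assumption. This proves \eqref{moll} for such $\psi$. Since $|\z_r|\le\|\z\|_\infty$, we get $|(\z,Dv)|\le\|\z\|_\infty|Dv|$, and \eqref{moll} extends by density in $L^1(|Dv|)$. Finally, \eqref{pchain} follows from \eqref{moll} and \eqref{chain}.
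\end{proof}

\begin{lemma}\label{L-bound}
Let $u,v\in BV(\Omega)\cap L^\infty(\Omega)$, and let $A$ be continuous on a compact interval containing the values of $u$. If $\z\in X(\Omega)$ and $|\z|\le A(u)$ a.e., then
\begin{alignat}{2}
|(\z,Dv)|&\le\min\{A(u^+),A(u^-)\}\,|Dv|&\qquad&\text{as measures in }\Omega,\label{bound-in}\\
|[\z,\nu]|&\le A(u)&&\text{a.e. on }\partial\Omega.\label{bound-bd}
\end{alignat}
\end{lemma}

\begin{proof}
Let $h=A(u)$, so that $|\z_r|\le h_r$. Outside $S_u\setminus J_u$, and hence $|Dv|$-a.e.,
$$
h_r\to\lambda A(u^+)+(1-\lambda)A(u^-),\qquad\text{where }\lambda=\int_{\{y\cdot\nu_u>0\}}\rho\quad\text{on }J_u.
$$
Outside $S_u$ the value of $\lambda$ is irrelevant. By \eqref{moll} and dominated convergence, this limit bounds the density of $|(\z,Dv)|$ with respect to $|Dv|$. Now use countably many kernels, one supported in each ball with rational center and radius. At every point of $J_u$, both $\lambda=0$ and $\lambda=1$ occur. This proves \eqref{bound-in}.

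Since $\Omega$ is Lipschitz, each boundary point has a neighborhood $U$ for which there is a ball $B$ with $(\overline U\cap\overline\Omega)+rB\subset\Omega$ for all small $r>0$. Take $\rho$ supported in $B$. Then $\dive\z_r=(\dive\z)_r$ in $U\cap\Omega$, and $h_r\to A(u)$ a.e.\ on $U\cap\partial\Omega$ by \eqref{trace}. For $\varphi\in C_c^\infty(U)$ we obtain
$$
\intb\varphi[\z,\nu]=\lim_{r\to0^+}\into\dive(\varphi\z_r)=\lim_{r\to0^+}\intb\varphi\,\z_r\cdot\nu\le\intb|\varphi|A(u),
$$
which gives \eqref{bound-bd}.
\end{proof}

\section{Approximating problems}\label{S-approx}

Assume \eqref{data}. Choose $R$ with $\Omega\subset B_R(0)$, and let
$$
M=\max\{\|f\|_\infty,\|g\|_\infty\},\qquad
\alpha=\begin{cases}0&\text{if }m>0,\\ \min\{\inf g,\,(N/R)^{1/(1-m)}\}&\text{if }m<0.\end{cases}
$$
In both cases
\begin{equation}\label{alpha}
\alpha\le g\le M\qquad\text{and}\qquad\alpha R\le N\alpha^m .
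\end{equation}
Let $A(s)=(T_\alpha^M(s))^m$ and $K=\max A$.

\begin{lemma}\label{L-approx}
For $0<\eps\le1$ there exist $\ue\in H^1(\Omega)$ with $\alpha\le\ue\le M$, a field $\w_\eps\in L^\infty(\Omega;\R^N)$ and a function $\eta_\eps\in L^\infty(\partial\Omega)$ such that
\begin{equation}\label{signs}
|\w_\eps|\le1,\quad \w_\eps\cdot\nabla\ue=|\nabla\ue|,\qquad
|\eta_\eps|\le K,\quad \eta_\eps(g-\ue)=K|g-\ue|,
\end{equation}
and $\z_\eps:=A(\ue)\w_\eps+\eps\nabla\ue$ satisfies
\begin{equation}\label{weak}
\into\z_\eps\cdot\nabla\psi+\into(\ue-f)\psi=\intb\eta_\eps\psi\qquad\text{for all }\psi\in H^1(\Omega).
\end{equation}
Moreover,
\begin{equation}\label{energy}
\into|\nabla\phi(\ue)|+\frac\eps2\into|\nabla\ue|^2\le\frac12\into f^2+K\intb g .
\end{equation}
\end{lemma}

\begin{proof}
For $v\in L^2(\Omega)$, let $S(v)$ be the minimizer in $H^1(\Omega)$ of the continuous, coercive, strictly convex functional
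$$
E_v(u)=\into\Big(A(v)|\nabla u|+\frac\eps2|\nabla u|^2+\frac12(u-f)^2\Big)+K\intb|u-g| .
$$
Each term is a continuous convex function of a bounded linear image of $u$, so the subdifferential can be computed term by term \cite[Chapter I, Propositions 5.6 and 5.7]{ET}. The optimality condition is \eqref{signs}--\eqref{weak}, with $A(v)$ in place of $A(\ue)$.

Subtract the conditions for $S(v_1)$ and $S(v_2)$, and test with $d=S(v_1)-S(v_2)$. By \eqref{signs}, $(\w_1-\w_2)\cdot\nabla d\ge0$ and $(\eta_1-\eta_2)d\le0$. Hence
$$
\eps\|d\|_{H^1}^2\le\into|A(v_1)-A(v_2)|\,|\nabla d|\le\|A(v_1)-A(v_2)\|_{L^2}\|d\|_{H^1}.
$$
As $A$ is bounded and continuous, $S$ is continuous on $L^2(\Omega)$ and its range is bounded in $H^1(\Omega)$, hence relatively compact in $L^2(\Omega)$. Schauder's theorem gives a fixed point $\ue$, which satisfies \eqref{signs} and \eqref{weak}.

For $\psi=(\ue-M)_+$ we have $\z_\eps\cdot\nabla\psi\ge0$, $(\ue-f)\psi\ge\psi^2$ and $\eta_\eps\psi\le0$. Thus \eqref{weak} gives $\ue\le M$. For $\psi=(\alpha-\ue)_+$, \eqref{signs} and \eqref{weak} give
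\begin{equation}\label{lower}
\into\psi^2+\alpha^m\into|\nabla\psi|+K\intb\psi\le\into(\alpha-f)\psi .
\end{equation}
Since $f\ge0$ and $\dive x=N$, the right-hand side is at most
$$
\alpha\into\psi=\frac\alpha N\left(\intb\psi\,x\cdot\nu-\into x\cdot\nabla\psi\right)
\stackrel{\eqref{alpha}}\le\alpha^m\left(\intb\psi+\into|\nabla\psi|\right).
$$
As $\alpha^m\le K$, we get $\psi=0$, that is, $\ue\ge\alpha$. Therefore $A(\ue)=\ue^m$, and \eqref{energy} follows from $E_{\ue}(\ue)\le E_{\ue}(0)$.
\end{proof}

\section{The singular and degenerate cases}\label{S-main}

\begin{definition}\label{D-sol}
Assume \eqref{data}. Let $u\in TBV^+(\Omega)\cap L^\infty(\Omega)$, with $\inf u>0$ if $m<0$. We call $u$ a solution of \eqref{pde} if, for some $\w\in L^\infty(\Omega;\R^N)$ with $|\w|\le1$, the flux $\z=u^m\w$ satisfies
\begin{alignat}{2}
&u-f=\dive\z&\qquad&\text{in }\mathcal D'(\Omega),\label{eq}\\
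&|D\phi(u\vee\delta)|\le(\z,D(u\vee\delta))&&\text{for a sequence }\delta\to0^+,\label{ident}\\
&g^m\le u^m\ \text{ and }\ [\z,\nu]=u^m\sign(g-u)&&\text{a.e. on }\partial\Omega\cap\{u\ne g\}.\label{bc}
\end{alignat}
\end{definition}

\begin{remark}
For $m<0$, \eqref{bc} says that $u\le g$, with $[\z,\nu]=u^m$ where $u<g$. Also $u\vee\delta=u$ for small $\delta$. So this is \cite[Definition 4.1]{GMP} without the requirement $\w\in\XM$.

For $m>0$, \eqref{bc} says that $u\ge g$, with $[\z,\nu]=-u^m$ where $u>g$. So this is \cite[Definition 5.4]{GMP}, except that the inequality in \eqref{ident} is required there for all truncations $T_a^b(u)$.

By the next theorem the omitted requirements hold automatically, so the definitions are equivalent.
\end{remark}

\begin{theorem}\label{T-main}
Let $m\ne0$ and assume \eqref{data}. Problem \eqref{pde} has exactly one solution $u$, and $u\in DTBV^+(\Omega)$. For every $\w$ as in Definition \ref{D-sol} and every $T=T_a^b\in\mathcal T$,
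\begin{align}
(\z,DT(u))&=|D\phi(T(u))|,\label{id-z}\\
(\w,DT(u))&=|DT(u)|.\label{id-w}
\end{align}
If $m<0$, then $u\in DBV(\Omega)$, $\w\in\XM$, and both identities hold with $u$ in place of $T(u)$.
\end{theorem}

When $m>0$, the field $\w$ is not determined on $\{u=0\}$ and need not lie in $\XM$. We prove \eqref{id-w} in the following form:
\begin{equation}\label{id-xi}
(\bxi,DT(u))=|DT(u)|\quad\text{for all }\bxi\in\XM\text{ with }\bxi=\w\text{ a.e. on }\{a<u<b\}.
\end{equation}
This covers $\bxi=\w$ whenever $\w\in\XM$. It also covers the choice $\bxi=\w\chi_{\{a<u<b\}}$ made in \cite{GMP}, which we show to be admissible for a.e.\ $a$ and $b$.

We first record the observation in (II). Let $u\in TBV^+(\Omega)\cap L^\infty(\Omega)$, with $\inf u>0$ if $m<0$, and let $\z\in X(\Omega)$ satisfy $|\z|\le u^m$. For either sign of $m$,
\begin{equation}\label{raise}
|\z|\le(u\vee\delta)^m\qquad\text{for all small }\delta>0 .
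\end{equation}
Applying \eqref{bound-bd} to $u\vee\delta$ and letting $\delta\to0$, we get
\begin{equation}\label{flux}
|[\z,\nu]|\le u^m\qquad\text{a.e. on }\partial\Omega .
\end{equation}

\subsection{Existence}

\begin{lemma}[Limit of the approximations]\label{L-limit}
There exist $u\in TBV^+(\Omega)$ with $\alpha\le u\le M$ and $\w\in L^\infty(\Omega;\R^N)$ with $|\w|\le1$ such that $\z=u^m\w$ satisfies \eqref{eq} and, for every $T\in\mathcal T$,
\begin{alignat}{2}
|D\phi(T(u))|&\le(\z,DT(u))&\qquad&\text{as measures in }\Omega,\label{lim-in}\\
|\phi(T(g))-\phi(T(u))|&\le(T(g)-T(u))[\z,\nu]&&\text{a.e. on }\partial\Omega.\label{lim-bd}
\end{alignat}
\end{lemma}

\begin{proof}
By \eqref{energy}, $\phi(\ue)$ is bounded in $BV(\Omega)$ and $\eps\nabla\ue\to0$ in $L^2$. Since $\phi$ is continuous and strictly increasing on $[\alpha,M]$, along a sequence $\eps\to0$ we have $\ue\to u$ a.e., with $\phi(u)\in BV(\Omega)$. Each $u\vee\delta$ is a Lipschitz function of $\phi(u)$, so $u\in TBV^+(\Omega)$. We may also assume that $\w_\eps\to\w$ and $\eta_\eps\to\eta$ weakly$^*$ in $L^\infty$. Then $\z_\eps\rightharpoonup\z=u^m\w$ in $L^2$. Passing to the limit in \eqref{weak} gives \eqref{eq} and $\eta=[\z,\nu]$.

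Let $\Phi=\phi\circ T$. Since $0\le\Phi'\le KT'$ on $[\alpha,M]$, \eqref{signs} yields
$$
\z_\eps\cdot\nabla T(\ue)\ge|\nabla\Phi(\ue)|,\qquad
\eta_\eps\,(T(g)-T(\ue))=K|T(g)-T(\ue)|\ge|\Phi(g)-\Phi(\ue)| .
$$
Testing \eqref{weak} with $\varphi T(\ue)$, where $0\le\varphi\in C_c^\infty(\R^N)$, we therefore get
\begin{multline*}
\into\varphi|\nabla\Phi(\ue)|+\intb\varphi|\Phi(g)-\Phi(\ue)|\\
\le\intb\varphi\,\eta_\eps T(g)-\into T(\ue)\big(\z_\eps\cdot\nabla\varphi+(\ue-f)\varphi\big).
\end{multline*}
The right-hand side converges to $\intb\varphi T(g)[\z,\nu]-\into T(u)\dive(\varphi\z)$. The left-hand side is the integral of $\varphi$ against the total variation of the measure
$$
D(\Phi(\ue)\chi_\Omega)+\Phi(g)\,\nu\,\haus\res\partial\Omega,
$$
which converges in $\mathcal D'(\R^N)$ to the same expression with $u$ in place of $\ue$. By lower semicontinuity of the total variation and \eqref{green},
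\begin{multline*}
\into\varphi\dd|D\Phi(u)|+\intb\varphi|\Phi(g)-\Phi(u)|\\
\le\into\varphi\dd(\z,DT(u))+\intb\varphi\,(T(g)-T(u))[\z,\nu].
\end{multline*}
As $\varphi$ is arbitrary, this is an inequality between measures on $\R^N$. Its restrictions to $\Omega$ and $\partial\Omega$ are \eqref{lim-in} and \eqref{lim-bd}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}, existence]
Take $u$ and $\w$ from Lemma \ref{L-limit}. Only \eqref{bc} remains to be checked. At a.e.\ point of $\partial\Omega$, \eqref{flux} holds, and so does \eqref{lim-bd} for all $T_a^b$ with $a,b$ rational. Fix such a point where $u\ne g$. For rational $a<b$ strictly between $u$ and $g$,
$$
\frac{\phi(b)-\phi(a)}{b-a}\stackrel{\eqref{lim-bd}}\le[\z,\nu]\sign(g-u)\stackrel{\eqref{flux}}\le u^m .
$$
Letting $a,b\to g$ gives $g^m\le u^m$. Letting $a,b\to u$ gives $[\z,\nu]\sign(g-u)=u^m$.
\end{proof}

\subsection{Regularity}

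We say that a pair $(v,\z)$ is \emph{calibrated} if $v\in DBV(\Omega)\cap L^\infty(\Omega)$, $\inf v>0$, $\z\in X(\Omega)$, and
\begin{equation}\label{calib}
|\z|\le v^m,\qquad(\z,Dv)=v^m|Dv| .
\end{equation}

\begin{lemma}\label{L-reg}
Let $u,\w,\z$ satisfy Definition \ref{D-sol}, except possibly for \eqref{bc}. Then they satisfy the regularity assertions and the identities of Theorem \ref{T-main}. Moreover, $(u\vee\delta,\z)$ is calibrated for all small $\delta>0$.
\end{lemma}

\begin{proof}
Let $v=u\vee\delta$, with $\delta$ as in \eqref{ident} and small enough for \eqref{raise}. By \eqref{bound-in},
\begin{equation}\label{squeeze}
|D\phi(v)|\le(\z,Dv)\le\min\{(v^+)^m,(v^-)^m\}\,|Dv| .
\end{equation}
At $\haus$-a.e.\ point of $J_v$, this says that the mean of $s^m$ between $v^-$ and $v^+$ is at most its minimum there. That is impossible, because $s^m$ is strictly monotone. Hence $v\in DBV(\Omega)$. Since $\delta$ can be arbitrarily small, $u\in DTBV^+(\Omega)$.

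Both ends of \eqref{squeeze} now equal $v^m|Dv|$. Given $T=T_a^b$, take $\delta<a$, so that $T(u)=T(v)$. Then
\begin{equation}\label{allT}
(\z,DT(u))\stackrel{\eqref{pchain}}=T'(v)\,v^m|Dv|=T(u)^m|DT(u)|=|D\phi(T(u))| .
\end{equation}
This proves \eqref{id-z} and, with \eqref{raise}, the last assertion of the lemma.

Let $\bxi$ be as in \eqref{id-xi}. By \eqref{chain}, $|DT(u)|$-a.e.\ $x$ is a Lebesgue point of $u$ with $a<u(x)<b$. The set $\{a<u<b\}$ has density one at such a point, and $|u(x)^m\bxi-\z|\le|u(x)^m-u^m|$ a.e.\ on that set. Therefore $T(u)^m\bxi_r-\z_r\to0$ boundedly, $|DT(u)|$-a.e. By \eqref{moll},
$$
T(u)^m(\bxi,DT(u))=(\z,DT(u)),
$$
and \eqref{id-xi} follows from \eqref{allT}.

Finally, \eqref{pairing} shows that $\psi\z\in\XM$ whenever $\psi\in BV(\Omega)\cap L^\infty(\Omega)$. By the coarea formula, $\psi=v^{-m}\chi_{\{a<u<b\}}$ is such a function for a.e.\ $a$ and a.e.\ $b$ (or $b=+\infty$), and then $\w\chi_{\{a<u<b\}}\in\XM$. If $m<0$, then $u=v\in DBV(\Omega)$ for small $\delta$, and $\psi=u^{-m}$ gives $\w\in\XM$. In this case $T(u)=u$ when $a<\inf u$ and $b=+\infty$.
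\end{proof}

\subsection{Comparison and uniqueness}

\begin{lemma}[Kato-type inequality]\label{L-kato}
If $(v,\z)$ and $(\bar v,\bar\z)$ are calibrated, then
$$
\int_{\Omega\cap\{v>\bar v\}}\dive(\z-\bar\z)\le\int_{\partial\Omega\cap\{v>\bar v\}}[\z-\bar\z,\nu].
$$
\end{lemma}

\begin{proof}
Let $d=v-\bar v$, and let $L$ be a Lipschitz constant for $s^m$ on an interval containing the values of $v$ and $\bar v$. By \eqref{bound-in}, $(\z,D\bar v)\le v^m|D\bar v|$ and $(\bar\z,Dv)\le\bar v^m|Dv|$. Together with \eqref{calib}, this gives
$$
(\z-\bar\z,Dd)\ge(v^m-\bar v^m)\big(|Dv|-|D\bar v|\big)\ge-L\,|d|\,|Dd| .
$$
For $k>0$ let $H_k=T_0^k/k$. By \eqref{pchain}, $(\z-\bar\z,DH_k(d))\ge-L\chi_{\{0<d<k\}}|Dd|$. Hence, by \eqref{green},
$$
\into H_k(d)\dive(\z-\bar\z)\le\intb H_k(d)\,[\z-\bar\z,\nu]+L\,|Dd|(\{0<d<k\}).
$$
As $k\to0$, $H_k(d)\to\chi_{\{d>0\}}$ and the sets $\{0<d<k\}$ decrease to the empty set. The claim follows.
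\end{proof}

The next theorem implies uniqueness and so completes the proof of Theorem \ref{T-main}.

\begin{theorem}\label{T-comp}
Let $m\ne0$, and let $u$ and $\bar u$ solve \eqref{pde} with data $(f,g)$ and $(\bar f,\bar g)$ satisfying \eqref{data}. If $g\le\bar g$, then
$$
\into(u-\bar u)_+\le\into(f-\bar f)_+ .
$$
\end{theorem}

\begin{proof}
Let $\z$ and $\bar\z$ be the fluxes. At a.e.\ boundary point where $u>\bar u$, \eqref{bc} and \eqref{flux} give
\begin{alignat*}{3}
&u>\bar u\ge\bar g\ge g,&\quad&\text{so}\quad[\z,\nu]=-u^m\le-\bar u^m\le[\bar\z,\nu],&\qquad&\text{if }m>0;\\
&\bar u<u\le g\le\bar g,&&\text{so}\quad[\z,\nu]\le u^m\le\bar u^m=[\bar\z,\nu],&&\text{if }m<0.
\end{alignat*}
By Lemma \ref{L-reg}, we may apply Lemma \ref{L-kato} to $(u\vee\delta,\z)$ and $(\bar u\vee\delta,\bar\z)$ for small $\delta$. We have $\{u\vee\delta>\bar u\vee\delta\}=\{u>\bar u\vee\delta\}$, so the boundary term is nonpositive. Thus
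$$
\int_{\Omega\cap\{u>\bar u\vee\delta\}}(u-\bar u)\le\int_{\Omega\cap\{u>\bar u\vee\delta\}}(f-\bar f)\le\into(f-\bar f)_+ .
$$
Since $\bar u\ge0$, these sets increase to $\Omega\cap\{u>\bar u\}$ as $\delta\to0$, and the result follows.
\end{proof}

\section{Neumann boundary conditions and general nonlinearities}\label{S-neu}

As in \cite[Definition 7.1]{GMP}, a function $u\in TBV^+(\Omega)\cap L^\infty(\Omega)$ solves the homogeneous Neumann problem if there is $\w$ with $|\w|\le1$ such that $\z=u^m\w\in X(\Omega)$ satisfies \eqref{eq}, $[\z,\nu]=0$, and \eqref{lim-in} with $T=T_a^b$ for a.e.\ $0<a<b$. No positive lower bound on $u$ is assumed. The following statement contains \cite[Theorem 7.2]{GMP}.

\begin{theorem}\label{T-neu}
Let $m\ne0$ and $0\le f\in L^\infty(\Omega)$, with $\inf f>0$ if $m<0$. The homogeneous Neumann problem has exactly one solution. It satisfies the regularity assertions and the identities of Theorem \ref{T-main}. Solutions with data $f$ and $\bar f$ satisfy the inequality of Theorem \ref{T-comp}.
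\end{theorem}

\begin{proof}
In Section \ref{S-approx}, take instead $\alpha=\inf f$, $M=\|f\|_\infty$ and $K=0$, so that $g$ plays no role and $\eta_\eps=0$. Lemma \ref{L-approx} still holds, the lower bound now being immediate from \eqref{lower}. The proof of Lemma \ref{L-limit}, with $\varphi\in C_c^\infty(\Omega)$ in its second part, gives \eqref{eq}, $[\z,\nu]=0$, and \eqref{lim-in} for all $T\in\mathcal T$. This proves existence.

Now let $u$ be any solution. Choosing $b>\|u\|_\infty$ shows that \eqref{ident} holds. If $m<0$, choose $0<a<b<\inf f$ for which \eqref{lim-in} holds. By \eqref{green},
$$
\into(u-f)\big(b-T_a^b(u)\big)=(\z,DT_a^b(u))(\Omega)\ge0 .
$$
The integrand is negative on $\{u<b\}$ and zero elsewhere, so $u\ge b>0$. Thus Lemma \ref{L-reg} applies for either sign of $m$. The proof of Theorem \ref{T-comp} applies as well, with zero boundary term.
\end{proof}

We end with the extension indicated in \cite[Remark 7.4]{GMP}. It needs one more step, because the nonlinearity need not be locally Lipschitz.

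\begin{theorem}
Let $\phi':(0,+\infty)\to(0,+\infty)$ be continuous and strictly monotone, and extend it continuously to $0$ if it is increasing. Theorems \ref{T-main}, \ref{T-comp} and \ref{T-neu} hold with $s^m$ replaced by $\phi'(s)$. Here ``$m>0$'' is read as ``$\phi'$ is increasing'' and ``$m<0$'' as ``$\phi'$ is decreasing''.
\end{theorem}

\begin{proof}
For the Dirichlet problem with $\phi'$ decreasing, choose $0<\alpha\le\inf g$ so small that $\alpha R\le N\phi'(\alpha)$. The proofs above then use only positivity, continuity and strict monotonicity of $\phi'$, with two exceptions. The last paragraph of the proof of Lemma \ref{L-reg} uses $1/\phi'(v)\in BV(\Omega)$ for a calibrated pair $(v,\z)$, and Lemma \ref{L-kato} uses a Lipschitz constant.

Let $\sigma=1$ if $\phi'$ is increasing and $\sigma=-1$ otherwise. We claim that if $(v,\z)$ is calibrated for $\phi'$ and $h=\phi'(v)$, then $(h,\sigma\z)$ is calibrated for $m=1$. This settles the first exception. It settles the second too: apply Lemma \ref{L-kato} with $m=1$ to $(h,\sigma\z)$ and $(\bar h,\sigma\bar\z)$, in the reverse order if $\sigma=-1$.

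To prove the claim, let $[c,c']\subset(0,+\infty)$ contain the values of $v$. Choose nondecreasing $C^1$ functions $F_n$ converging uniformly to $\sigma\phi'$ on $[c,c']$. Then, uniformly on this interval,
$$
G_n(s):=\int_c^s\phi'F_n'=\big[\phi'F_n\big]_c^s-\int_c^sF_n\dd\phi'\ \longrightarrow\ \frac\sigma2\big(\phi'(s)^2-\phi'(c)^2\big).
$$
By \eqref{chain}, \eqref{pchain} and \eqref{calib}, $|DG_n(v)|=(\z,DF_n(v))$. By \eqref{green}, these measures have bounded mass. Hence $h^2\in BV(\Omega)$. Since $\inf h>0$ and $S_h\subset S_v$, we get $h\in DBV(\Omega)$. By \eqref{pairing}, $(\z,DF_n(v))\to(\sigma\z,Dh)$ in $\mathcal D'(\Omega)$, so lower semicontinuity gives $h|Dh|\le(\sigma\z,Dh)$. The opposite inequality follows from $|\z|\le h$ and \eqref{bound-in}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACrM} L. Ambrosio, G. Crippa and S. Maniglia, Traces and fine properties of a $BD$ class of vector fields and applications, \emph{Ann. Fac. Sci. Toulouse Math. (6)} 14 (2005), 527--561.

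\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem{ABCM} F. Andreu, C. Ballester, V. Caselles and J. M. Maz\'on, The Dirichlet problem for the total variation flow, \emph{J. Funct. Anal.} 180 (2001), 347--403.

\bibitem{ACMM07} F. Andreu, V. Caselles, J. M. Maz\'on and S. Moll, A diffusion equation in transparent media, \emph{J. Evol. Equ.} 7 (2007), 113--143.

\bibitem{ACMM10} F. Andreu, V. Caselles, J. M. Maz\'on and S. Moll, The Dirichlet problem associated to the relativistic heat equation, \emph{Math. Ann.} 347 (2010), 135--199.

\bibitem{Anz} G. Anzellotti, Pairings between measures and bounded functions and compensated compactness, \emph{Ann. Mat. Pura Appl. (4)} 135 (1983), 293--318.

\bibitem{BOPS} F. Balducci, F. Oliva, F. Petitta and M. F. Stapenhorst, Existence and regularity of solutions for the elliptic nonlinear transparent media equation, arXiv:2407.19948.

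\bibitem{CF} G.-Q. Chen and H. Frid, Divergence-measure fields and hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 147 (1999), 89--118.

\bibitem{CCDM} G. E. Comi, G. Crasta, V. De Cicco and A. Malusa, Representation formulas for pairings between divergence-measure fields and $BV$ functions, arXiv:2208.10812.

\bibitem{CD} G. Crasta and V. De Cicco, Anzellotti's pairing theory and the Gauss--Green theorem, \emph{Adv. Math.} 343 (2019), 935--970.

\bibitem{ET} I. Ekeland and R. Temam, \emph{Convex Analysis and Variational Problems}, North-Holland, 1976.

\bibitem{GMP} L. Giacomelli, S. Moll and F. Petitta, Nonlinear diffusion in transparent media: the resolvent equation, \emph{Adv. Calc. Var.} 11 (2018), 405--432. References are to the version arXiv:1702.03746.

\bibitem{GMP2} L. Giacomelli, S. Moll and F. Petitta, Nonlinear diffusion in transparent media, \emph{Int. Math. Res. Not.} 2023, no. 4, 2944--2995.

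\end{thebibliography}

\end{document}
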